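# Asymptotically sharp constants in noncommutative $L_p$ Poincaré inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zeng proved an $L_p$ Poincaré inequality with constant $C\sqrt p$ on Gaussian group measure spaces. We show that the best constant satisfies $K_p^2=\mathsf D^2(p-\log p)+O(1)$, uniformly in the group and the representation, where $\mathsf D=0.76515\ldots$ is $\sqrt2$ times the maximum of Dawson's integral. Thus $K_p^p$ is determined up to an absolute factor. The upper bound holds for every trace-symmetric quantum Markov semigroup with a modified logarithmic Sobolev inequality.

## 1. Introduction

### Setting

Let $\mathcal M$ be a von Neumann algebra with a normal faithful tracial state $\tau$. Let $T_t=e^{-tA}$ be a weak\* continuous semigroup of normal, unital, completely positive, $\tau$-symmetric maps. Let $\mathcal N$ be its fixed point algebra and $E$ the trace-preserving conditional expectation onto $\mathcal N$. Put
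$$\Gamma_t(x)=\frac1{2t}\big(x^*x+T_t(x^*x)-(T_tx)^*x-x^*T_tx\big)\ge0 .$$
Call $x\in\mathcal M$ *admissible* if $\Gamma_t(x)$ and $\Gamma_t(x^*)$ converge weakly in $L_1$ as $t\to0$. Denote the limits by $\Gamma(x)$ and $\Gamma(x^*)$. If $x,x^*x,xx^*\in\operatorname{dom}A$, then $x$ is admissible and $\Gamma$ is the usual carré du champ. Since $T_t$ is an $\mathcal N$-bimodule map, $\Gamma_t(x+b)=\Gamma_t(x)$ for $b\in\mathcal N$.

For $2\le p<\infty$, let $K_p$ be the best constant in
$$\|x-Ex\|_p\le K_p\max\{\|\Gamma(x)^{1/2}\|_p,\ \|\Gamma(x^*)^{1/2}\|_p\},\qquad x\text{ admissible}.\tag{1}$$

Write $\operatorname{Ent}\rho=\tau(\rho\log\rho)-\tau(E\rho\log E\rho)$. The modified logarithmic Sobolev inequality MLSI($\alpha$) states that
$$\operatorname{Ent}(T_t\rho)\le e^{-2\alpha t}\operatorname{Ent}\rho\qquad(t\ge0,\ \rho\in\mathcal M_+\text{ invertible}).$$
This is the integrated form of $2\alpha\operatorname{Ent}\rho\le\tau(A\rho\,\log\rho)$. The Ornstein–Uhlenbeck semigroup has $\alpha=1$.

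### Previous results

Let a countable group $G$ act orthogonally on a real Hilbert space $H$, with associated Gaussian space $(\Omega,\gamma)$. The main theorem of Zeng [Z] gives $K_p\le C\sqrt p$, with unspecified $C$, for the Ornstein–Uhlenbeck semigroup on $L_\infty(\Omega,\gamma)\rtimes G$. Bounds of this order were proved for the discrete cube and CAR algebras in [BL], and for group cocycles of positive curvature in [JZ].

The strongest general result we know is that of Gao, Junge, Xu and Zhang [GJXZ, Theorem 1.1]. In our normalization, they show that MLSI($\alpha$) implies (1) for self-adjoint $x$ with constant $2\sqrt{p/\alpha}$. Its commutative predecessor is [APS].

Smaller constants are known in special cases.

- For classical diffusions with a logarithmic Sobolev inequality, the constant is at most $\sqrt{(p-1)/\alpha}$ [AS].
- For Hermitian matrix functions under Bakry–Émery curvature $1$, it is at most $\sqrt{p-1}$ when $p=2$ or $p\ge3$ [HT].
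- For scalar functions on Gauss space, the Maurey–Pisier argument [P] gives $\frac\pi2\|N(0,1)\|_p$, asymptotically about $0.953\sqrt p$.

For scalar functions on Gauss space, rearrangement also reduces the best constant to a variational problem on the line (compare [K, Theorem 7.6]). That reduction uses isoperimetry, which is unavailable in our setting.

### New results

Put
$$F(w)=e^{-w^2/2}\int_0^we^{s^2/2}\,ds .$$
Then $F'=1-wF$, and $F''=-F<0$ at any critical point. So $F$ increases up to a unique maximum at $w_*=1.3069\ldots$ and then decreases. Set
$$\mathsf D=F(w_*)=1/w_*=0.76515\ldots$$
Below, $C\ge1$ denotes an absolute constant that may change from line to line.

**Theorem A.** *For every $G$, every orthogonal representation on $H\neq\{0\}$ and every $p\ge2$, the best constant in (1) on $L_\infty(\Omega,\gamma)\rtimes G$ satisfies*
$$\frac{1}{C\sqrt p}\,(\mathsf D^2p)^{p/2}\le K_p^p\le\frac{C}{\sqrt p}\,(\mathsf D^2p)^{p/2}$$
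*and $K_p\le2^{1/p}\sqrt{\mathsf D^2p+1}$. In particular,*
$$K_p=\mathsf D\sqrt p-\frac{\mathsf D\log p}{2\sqrt p}+O(p^{-1/2}).$$

The upper bounds are special cases of the following theorem.

**Theorem B.** *Assume MLSI($\alpha$). Let $p\ge2$ and let $x$ be self-adjoint and admissible.*

*(a) We have*
$$\|(x-Ex)_\pm\|_p\le\sqrt{\frac{\mathsf D^2p+1}{\alpha}}\;\|\Gamma(x)^{1/2}\|_p .$$
*Hence $\|x-Ex\|_p$ obeys the same bound with an extra factor $2^{1/p}$.*

*(b) We have*
$$\tau|x-Ex|^p\le\frac C{\sqrt p}\Big(\frac{\mathsf D^2p}{\alpha}\Big)^{p/2}\tau\big(\Gamma(x)^{p/2}\big).$$

Part (a) improves the constant $2\sqrt{p/\alpha}$ for every $p\ge2$. Part (b) is optimal up to the value of $C$, already on the Gaussian line. So, among all semigroups with MLSI(1), the Gaussian line is extremal up to a factor $1+O(1/p)$. To our knowledge this is new even for classical Markov chains.

**Corollary C.** *Consider real functions on $\{-1,1\}^n$, with $\Gamma(f)(\varepsilon)=\frac14\sum_i(f(\varepsilon)-f(\varepsilon^{(i)}))^2$, where $\varepsilon^{(i)}$ has the $i$-th sign flipped. The best dimension-free constant in (1) satisfies all the estimates of Theorem A.*

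We do not determine $K_p$ exactly for fixed $p$, and we treat only tracial states. Section 6 gives a short complement with a curvature assumption in place of MLSI.

### Method

The first step, Lemma 1, is the Beckner inequality of [GJXZ]. They integrate it along the heat flow. We instead apply it to $(x+b)_+$ for a one-parameter family of optimally chosen $b\in\mathcal N$, which produces $\mathsf D$. To gain the factor $p^{-1/2}$, we construct a single observable that separates the states arising in this family.

Throughout, $q=p/(p-1)$ and $0^0=1$. Rescaling time, we assume $\alpha=1$ in Sections 2–4.

## 2. A Nash-type inequality

Let $T$ be a positive unital map and let $u,v\in\mathcal M$ be self-adjoint. The bilinear form $(\phi,\psi)\mapsto\tau(\phi(u)\,T\psi(v))$ on continuous functions is positive. It is therefore given by a probability measure on $\operatorname{sp}u\times\operatorname{sp}v$. We use this standard fact twice.

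First, $T=T_t$ and $v=u$ give a symmetric measure $\pi_t$ with
$$\begin{aligned}
\tau\big(\phi(u)\,(1-T_t)\psi(u)\big)&=\tfrac12\int(\phi(s)-\phi(s'))(\psi(s)-\psi(s'))\,d\pi_t,\\
2t\,\tau\big(\phi(u)\Gamma_t(u)\big)&=\int\phi(s)(s-s')^2\,d\pi_t .
\end{aligned}\tag{2}$$

Second, let $z,v\in\mathcal M_+$ with $\|z\|_p=1$, and let $\nu$ be the measure of the pair $(z,v)$ for $T=\mathrm{id}$. Let $Y=Y_{z,v}$ be the random variable $s'/s$ under the probability measure $s^p\,d\nu(s,s')$. This is the construction of Nussbaum and Szkoła [NS]. It satisfies
$$\mathbb EY^r=\tau(z^{p-r}v^r)\quad(0\le r<p),\qquad \mathbb EY^p\le\tau(v^p).\tag{3}$$
The identity also holds for $r<0$ if $v$ is invertible. For $p>2$ and real $m$, expanding the square gives
$$\|(v-mz)z^{p/2-1}\|_2^2=\mathbb E(Y-m)^2.\tag{4}$$

**Lemma 1** (after [GJXZ]). *For $1<\beta\le2$ and $\omega\in\mathcal M_+$, put $B(\omega)=\tau(\omega^\beta)-\tau((E\omega)^\beta)$. Then*
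$$(1-e^{-2t})B(\omega)\le\beta\,\tau\big(\omega^{\beta-1}(\omega-T_t\omega)\big).$$

*Proof.* By continuity, assume that $\omega$ is invertible and $\beta<2$. Let $\Phi_r(s)=(s+r)\log\frac{s+r}{1+r}-(s-1)\ge0$. Comparing second derivatives shows that
$$s^\beta-1-\beta(s-1)=a_\beta\int_0^\infty\Phi_r(s)\,r^{\beta-2}\,dr$$
for some $a_\beta>0$. Affine terms cancel in $B$, so
$$B(\omega)=a_\beta\int_0^\infty\operatorname{Ent}(\omega+r)\,r^{\beta-2}\,dr .$$
MLSI now gives $B(T_t\omega)\le e^{-2t}B(\omega)$. Finally,
$$B(\omega)-B(T_t\omega)=\tau(\omega^\beta)-\tau((T_t\omega)^\beta)\le\beta\,\tau\big(\omega^{\beta-1}(\omega-T_t\omega)\big)$$
by convexity of $\omega\mapsto\tau(\omega^\beta)$. ∎

From now on, fix
$$\theta=\begin{cases}1,&2\le p\le3,\\ \frac12\big(p-\sqrt{p^2-8}\big),&p\ge3,\end{cases}\qquad\qquad\beta=\frac p{p-\theta}\in(1,2].$$
Thus $0<\theta\le1$. For $p\ge3$ we have $\theta(p-\theta)=2$ and $\beta=1+\theta^2/2$.

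**Lemma 2.** *For all real $s,t$,*
$$(s_+^{p-\theta}-t_+^{p-\theta})(s_+^\theta-t_+^\theta)\le(s-t)^2(s_+^{p-2}+t_+^{p-2}).$$

*Proof.* Since $|s_+-t_+|\le|s-t|$, we may assume $s,t\ge0$. By continuity and homogeneity, take $s=e^r$ and $t=e^{-r}$. The claim becomes
$$2\cosh((p-2)r)\le\cosh((p-4)r)+\cosh((p-2\theta)r).$$
The function $\lambda\mapsto\cosh(r\sqrt\lambda)$ is convex and increasing on $[0,\infty)$. Also $(p-4)^2+(p-2\theta)^2\ge2(p-2)^2$, with equality for $p\ge3$. The claim follows. ∎

Let $z\in\mathcal M_+$ with $\|z\|_p=1$. Since $E$ is faithful and contractive, there are unique numbers $L,\Lambda\ge0$ and elements $c_z,v_z\in\mathcal N_+$ such that
$$E(z^{p-1})=e^{-L}c_z^{p-1},\qquad E(z^{p-\theta})=e^{-\theta\Lambda}v_z^{p-\theta},\qquad\|c_z\|_p=\|v_z\|_p=1.\tag{5}$$
For $Y=Y_{z,v_z}$, (3) gives
$$\mathbb EY^\theta=e^{-\theta\Lambda},\qquad \mathbb EY=e^{-L}\tau(c_z^{p-1}v_z)\le e^{-L}.\tag{6}$$
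By Jensen's inequality, $\Lambda\ge L$.

**Lemma 3.** *Let $f$ be self-adjoint and admissible, and let $b\in\mathcal N_{sa}$. Suppose $(f+b)_+=Rz$ with $R>0$ and $\|z\|_p=1$. Then*
$$R^2(1-e^{-\beta\theta\Lambda})\le\beta\,\tau(z^{p-2}\Gamma(f)).$$
*In particular, if $p\ge3$ and $\Lambda>0$, then*
$$R^2\le\Big(\frac{p-\theta}{2\Lambda}+\beta\Big)\tau(z^{p-2}\Gamma(f)).\tag{7}$$

*Proof.* Put $u=f+b$ and $\omega=u_+^{p-\theta}$. Then $\omega^{\beta-1}=u_+^\theta$ and $B(\omega)=R^p(1-e^{-\beta\theta\Lambda})$. Lemmas 1 and 2, together with (2), give
$$(1-e^{-2t})B(\omega)\le2t\beta\,\tau\big(u_+^{p-2}\Gamma_t(f)\big).$$
Divide by $2t$ and let $t\to0$. For (7), use $(1-e^{-y})^{-1}\le y^{-1}+1$ and $1/\theta=(p-\theta)/2$. ∎

## 3. Proof of Theorem B(a)

Put $f=x-Ex$. By symmetry it suffices to bound $f_+$. By homogeneity we may assume $\|\Gamma(f)\|_{p/2}\le1$, and we may assume $f_+\ne0$. Hölder's inequality then gives $\tau(z^{p-2}\Gamma(f))\le1$ in Lemma 3. Define
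$$\rho=\frac{f_+^{p-1}}{\|E(f_+^{p-1})\|_q},\qquad N_0=\|\rho\|_q\ge1,\qquad c=(E\rho)^{1/(p-1)}.$$
Thus $c\in\mathcal N_+$ and $\|c\|_p=1$. For $N\ge1$, set
$$\Psi_N(b)=N\|(f+b)_+\|_p-\tau(c^{p-1}b),\qquad V(N)=\inf_{b\in\mathcal N_{sa}}\Psi_N(b).$$

For self-adjoint $u\in L_p$,
$$\|u_+\|_p=\max\{\tau(\sigma u):\sigma\ge0,\ \|\sigma\|_q\le1\}.\tag{8}$$
So $u\mapsto\|u_+\|_p$ is convex and $1$-Lipschitz. If $u_+\ne0$, the maximum is attained at $J(u)=(u_+/\|u_+\|_p)^{p-1}$. By uniform convexity of $L_q$, this maximizer is unique and norm continuous in $u$. Hence $u\mapsto\|u_+\|_p$ is differentiable at such $u$, with gradient $J(u)$.

Taking $\sigma=c^{p-1}$ in (8) gives $\Psi_N\ge\tau(c^{p-1}f)=0$. Taking $\sigma=\rho/N_0$ gives
$$V(N_0)\ge\tau(\rho f)=N_0\|f_+\|_p .$$
Moreover $V(1)=0$, because
$$\Psi_1(tc)\le\|f+tc\|_p-t\longrightarrow\tau(c^{p-1}f)=0\qquad(t\to\infty).$$
As an infimum of nondecreasing affine functions, $V$ is concave, nondecreasing and upper semicontinuous. It is therefore continuous on $[1,\infty)$. Writing $V'$ for its right derivative, we obtain
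$$\|f_+\|_p\le\frac1{N_0}\int_1^{N_0}V'(N)\,dN.\tag{9}$$

**Lemma 4.** *Suppose $N>1$ and $V'(N)>0$. There are $b_n\in\mathcal N_{sa}$ such that, writing $(f+b_n)_+=R_nz_n$ with $\|z_n\|_p=1$ and using the notation (5),*
$$\liminf R_n\ge V'(N),\qquad L_n\to\log N,\qquad\|c_{z_n}-c\|_p\to0 .$$

*Proof.* The function $\Psi_N(b)+\|b\|_p/n$ is convex, continuous and coercive on the reflexive space $L_p(\mathcal N)_{sa}$. Let $b_n$ be a minimizer. Then $\Psi_N(b_n)\to V(N)$. For every $h>0$,
$$V(N+h)\le\Psi_N(b_n)+hR_n .$$
Letting $n\to\infty$ and then $h\to0$ gives $\liminf R_n\ge V'(N)>0$.

For large $n$, the first-order condition at $b_n$ therefore gives
$$\|NE(z_n^{p-1})-c^{p-1}\|_q\le1/n .$$
By density and continuity of $J$, we can replace $b_n$ by bounded elements while keeping both $\liminf R_n\ge V'(N)$ and $NE(z_n^{p-1})\to c^{p-1}$. It follows that $L_n\to\log N$ and $c_{z_n}^{p-1}\to c^{p-1}$ in $L_q$. Hence $\tau(c^{p-1}c_{z_n})\to1$, and uniform convexity of $L_p$ gives $c_{z_n}\to c$. ∎

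Lemmas 3 and 4, with $\Lambda\ge L$, give
$$V'(N)^2\le\frac{\beta}{1-N^{-\beta\theta}}\qquad(N>1).$$

If $2\le p\le3$, the right side equals $q/(1-N^{-q})$, which is at most $2/(1-N^{-2})$. The integral in (9) is then at most $\sqrt{2(N_0^2-1)}$. So $\|f_+\|_p^2\le2\le\mathsf D^2p+1$.

If $p\ge3$, put $g(s)=V'(e^{s^2/2})$. As in (7),
$$g(s)^2\le\frac{p-\theta}{s^2}+\beta.\tag{10}$$
Let $K=\sqrt{\mathsf D^2p+1}$. Since $\theta^2/2\le\mathsf D^2\theta$, we have $\mathsf D^2(p-\theta)+\beta\le K^2$. Hence
$$g(s)\le K\max(w_*/s,\,1).$$
For $N=e^{w^2/2}$ with $w\le w_*$, this gives
$$\int_1^NV'=\int_0^wg(s)\,se^{s^2/2}\,ds\le Kw_*F(w)N\le KN .$$
For larger $N$ the inequality $\int_1^NV'\le KN$ persists, because $V'\le K$ there. By (9), $\|f_+\|_p\le K$. ∎

## 4. Proof of Theorem B(b)

By part (a), we may assume that $p$ exceeds a large absolute constant. In particular, $\theta\le1/2$.

### Three lemmas

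The first lemma is a stability version of $\Lambda\ge L$.

**Lemma 5.** *In the notation (5), let $\delta=\Lambda-L$. Then*
$$\|(c_z-e^{-L}z)z^{p/2-1}\|_2^2\le22\delta+2\cdot4^{2-p}.$$

*Proof.* Write $m=e^{-L}$, $v=v_z$, $Y=Y_{z,v}$ and $U=Y/m$. Put $\varepsilon=1-\tau(c_z^{p-1}v)\ge0$. By (6), $\mathbb EU=1-\varepsilon$ and $\mathbb EU^\theta=e^{-\theta\delta}\ge1-\theta\delta$. Since $\theta\le1/2$, we have $(U^\theta-1)/\theta\le2(\sqrt U-1)$. Therefore
$$\mathbb E(\sqrt U-1)^2=\mathbb E(U-1)-2\,\mathbb E(\sqrt U-1)\le\delta-\varepsilon .$$
In particular, $\varepsilon\le\delta$.

If $Y\le4$, then $(Y-m)^2=m(\sqrt U-1)^2(\sqrt Y+\sqrt m)^2\le9(\sqrt U-1)^2$. If $Y>4$, then $(Y-m)^2\le4^{2-p}Y^p$. So (3) and (4) give
$$\|(v-mz)z^{p/2-1}\|_2^2\le9\delta+4^{2-p}.$$

The operator Jensen inequality gives $E(z^{p-2})\le(E(z^{p-1}))^{(p-2)/(p-1)}\le c_z^{p-2}$. Since $v-c_z\in\mathcal N$,
$$\|(v-c_z)z^{p/2-1}\|_2^2\le\tau\big((v-c_z)^2c_z^{p-2}\big)=\tau(v^2c_z^{p-2})-2(1-\varepsilon)+1\le2\delta .$$
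The triangle inequality completes the proof. ∎

The next lemma turns such relations into approximate eigenvector equations for one self-adjoint operator. That operator solves a Lyapunov equation, like the symmetric logarithmic derivative of quantum estimation theory.

**Lemma 6.** *Let $p$ be large and $n\le2p^2$. Let $c,z_1,\dots,z_n\in\mathcal M_+$ with $\|z_j\|_p=1$, and let $m_1,\dots,m_n\ge0$. There is $\ell\in\mathcal M$ with $0\le\ell\le1$ such that, for all $j$,*
$$\Big\|\Big(\ell-\frac{m_j}{1+m_j}\Big)z_j^{p/2}\Big\|_2\le3\|(c-m_jz_j)z_j^{p/2-1}\|_2+3\sqrt{2/p}.$$

*Proof.* Put
$$a=\Big(1+\sum_jz_j^p\Big)^{1/p},\qquad d=a+c,\qquad\ell=2\int_0^\infty e^{-td}c\,e^{-td}\,dt .$$
Then $d\ge1$ and $d\ell+\ell d=2c$. Since $0\le c\le d$, we have $0\le\ell\le1$.

Fix $j$ and drop the index. Let
$$\zeta=z^{p/2-1},\qquad\xi=z^{p/2},\qquad e_1=(a-z)\zeta,\qquad e_2=(c-mz)\zeta .$$
For $Y=Y_{z,a}$ we have $\mathbb EY^p\le1+2p^2$. Also, $z^p\le a^p$ implies $\xi a^{-p}\xi\le1$, so $\mathbb EY^{-p}=\tau(z^{2p}a^{-p})\le1$. With $t=p^{-1/2}$,
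$$(Y-1)^2\le t^2+(1+t)^{2-p}Y^p+(1-t)^pY^{-p}.$$
By (4), $\|e_1\|_2^2\le2/p$ for large $p$.

Put $\mu=m/(1+m)$ and $k=\ell-\mu$. Then $\|k\|\le1$ and $dk+kd=2(1-\mu)c-2\mu a$. Multiply this identity on the right by $\zeta$ and use $(1-\mu)m=\mu$. We obtain
$$dk\zeta+(1+m)k\xi=2(1-\mu)e_2-2\mu e_1-k(e_1+e_2).$$
Take the $L_2$ inner product with $k\xi$. The first term on the left contributes $\tau(kdk\,z^{p-1})\ge0$. Hence $\|k\xi\|_2\le3(\|e_1\|_2+\|e_2\|_2)$. ∎

**Lemma 7.** *Let $p\ge4$, let $z\in\mathcal M_+$ with $\|z\|_p=1$, and let $v\in L_p$ be positive. For every positive invertible $W\in\mathcal M$,*
$$\tau(z^{p-2}v^2)\le\big[\tau(z^pW)\,\tau(v^pW^{-1})\big]^{2/p}.$$

*Proof.* By truncation, assume that $v$ is bounded. For $Y=Y_{z,v}$, Jensen's inequality gives
$$\tau(z^{p-2}v^2)=\mathbb EY^2\le(\mathbb EY^{p/2})^{4/p}=\tau\big(z^{p/2}W^{1/2}\cdot W^{-1/2}v^{p/2}\big)^{4/p}.$$
Now apply Cauchy–Schwarz. ∎

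### Completion of the proof

Keep the notation of Section 3. Put $\eta=\Gamma(f)^{p/2}$ and normalize so that $\tau(\eta)=1$. (If $\Gamma(f)=0$, then $f=0$ by part (a).) It suffices to show that
$$\|f_+\|_p\le\mathsf D\sqrt p\,(C/\sqrt p)^{1/p}.\tag{11}$$
Factors $1+O(1/p)$ will be absorbed into $C^{1/p}$.

Write $N_0=e^{w^2/2}$. By (9) and (10),
$$\|f_+\|_p\le e^{-w^2/2}\int_0^wg(s)\,se^{s^2/2}\,ds,\qquad g(s)\le\frac{\sqrt p}s+2.\tag{12}$$
In particular, $\|f_+\|_p\le\sqrt p\,F(w)+2$. If $w\notin[1,2]$, then $F(w)\le\max(F(1),F(2))<\mathsf D$, and (11) follows for large $p$. So assume $1\le w\le2$.

**Step 1: one observable for the whole family.** Consider the points $s_j=1/p+j/p^2$, $j\ge0$, that lie in $[1/p,2]$. There are at most $2p^2$ of them. Put $m_j=e^{-s_j^2/2}$. For each $j$ with $g(s_j)>0$, Lemma 4 provides $b_j\in\mathcal N_{sa}$ such that $(f+b_j)_+=R_jz_j$ satisfies
$$R_j\ge(1-\tfrac1p)g(s_j),\qquad(1-\tfrac1p)\tfrac{s_j^2}2\le L_j\le3,\qquad\|c_{z_j}-c\|_p+|e^{-L_j}-m_j|\le\tfrac1p .$$
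Let $\delta_j=\Lambda_j-L_j$. By Lemma 5 and Hölder's inequality,
$$\|(c-m_jz_j)z_j^{p/2-1}\|_2^2\le C(\delta_j+1/p).$$
Take $\ell$ from Lemma 6, and define
$$\mu(s)=\frac1{1+e^{s^2/2}},\qquad W(s)=1+p(\ell-\mu(s))^2,\qquad\chi(s)=\tau(\eta W(s)^{-1}).$$
Then $(1+p)^{-1}\le\chi\le1$, and $\tau(z_j^pW(s_j))\le C(1+p\delta_j)$. Lemma 7 gives
$$\tau(z_j^{p-2}\Gamma(f))\le\big[C(1+p\delta_j)\chi(s_j)\big]^{2/p}.$$

**Step 2: an improved bound on $g$.** By (7) and $\tau(z_j^{p-2}\Gamma(f))\le1$,
$$R_j^2\le\frac p{2(L_j+\delta_j)}\big[C(1+p\delta_j)\chi(s_j)\big]^{2/p}+2 .$$
Bernoulli's inequality and $L_j\le3$ give
$$1+p\delta_j\le6(1+\delta_j/3)^{p/2}\le6(1+\delta_j/L_j)^{p/2}.$$
So $\delta_j$ cancels, leaving
$$R_j^2\le\frac p{2L_j}\big(C\chi(s_j)\big)^{2/p}+2 .$$
The first term is at least $p/18$, so the term $2$ costs only a factor $1+O(1/p)$. Hence
$$s_j\,g(s_j)\le\sqrt p\,\big(C\chi(s_j)\big)^{1/p}.$$
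This also holds trivially when $g(s_j)=0$.

For $s_j\le s\le s_j+p^{-2}$, concavity of $V$ gives $g(s)\le g(s_j)$. Also $s/s_j\le1+1/p$. Since $|\mu'|\le1$, functional calculus gives $W(s_j)^{-1}\le CW(s)^{-1}$, so $\chi(s_j)\le C\chi(s)$. Therefore
$$s\,g(s)\le\sqrt p\,\big(C\chi(s)\big)^{1/p}\qquad(1/p\le s\le2).\tag{13}$$

**Step 3: integration.** On $[0,2]$ we have $-\mu'(s)\ge s/10$. By the spectral theorem for $\ell$,
$$\int_0^2s\,\chi(s)\,ds\le10\int_{\mathbb R}\frac{dy}{1+py^2}=\frac{10\pi}{\sqrt p}.$$
Put $I=\int_0^we^{s^2/2}ds\ge1$. Then
$$\int_0^ws^{-1/(p-1)}e^{s^2/2}\,ds\le I+\frac{\sqrt e}{p-2}.$$
Hölder's inequality now gives
$$\int_0^w\chi^{1/p}e^{s^2/2}ds\le\Big(\int_0^ws\chi\,e^{s^2/2}ds\Big)^{1/p}\Big(\int_0^ws^{-1/(p-1)}e^{s^2/2}ds\Big)^{1/q}\le\Big(\frac C{\sqrt p}\Big)^{1/p}I .$$
The interval $(0,1/p)$ contributes at most $4/\sqrt p$ to the integral in (12). Using (13) on the rest,
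$$\|f_+\|_p\le\sqrt p\,(C/\sqrt p)^{1/p}F(w)+4/\sqrt p .$$
Since $F(w)\le\mathsf D$, this proves (11). Apply (11) to $f$ and $-f$ and add the $p$-th powers. ∎

## 5. Proofs of Theorem A and Corollary C

### Entropy decay

We first check MLSI(1) on $\mathcal M=M_2\otimes(L_\infty(\Omega,\gamma)\rtimes G)$. Entropy decay for the Ornstein–Uhlenbeck semigroup is well known. We include a proof, modelled on Han's inequality, that works for every crossed product.

Let $\mathcal M_n=M_2\otimes(L_\infty(\Omega^n,\gamma^n)\rtimes G)$, with the diagonal action. For nonempty $S\subset[n]=\{1,\dots,n\}$, the map
$$(\omega_1,\dots,\omega_n)\mapsto|S|^{-1/2}\sum_{i\in S}\omega_i$$
is measure preserving. It is equivariant because $G$ acts linearly. It therefore induces a trace-preserving embedding $\iota_S:\mathcal M\to\mathcal M_n$.

Let $E_S$ be the conditional expectation on $\mathcal M_n$ that integrates out the variables outside $S$. Then $E_SE_{S'}=E_{S\cap S'}$. Mehler's formula gives
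$$E_S\iota_{[n]}=\iota_ST_t\quad\text{for }e^{-2t}=|S|/n,\qquad E_\emptyset\iota_{[n]}=\iota_{[n]}E .$$

For positive invertible $\rho$, put $\rho_S=E_S\iota_{[n]}\rho$. The number $h_k=\tau(\rho_S\log\rho_S)$ depends only on $k=|S|$. For $S'\subset S$, the relative entropy of $\rho_S$ with respect to $\rho_{S'}$ equals $h_{|S|}-h_{|S'|}$.

Relative entropy does not increase under trace-preserving conditional expectations. Applying $E_{\{2,\dots,n\}}$ to the pair $(\rho_{[k+1]},\rho_{[k]})$ gives
$$h_{k+1}-h_k\ge h_k-h_{k-1}\qquad(1\le k<n).$$
Hence $h_k-h_0\le\frac kn(h_n-h_0)$. This is MLSI(1) whenever $e^{-2t}$ is rational. The general case follows by continuity in $t$.

### Upper bounds

For admissible $x$, apply Theorem B to $X=\begin{pmatrix}0&x\\x^*&0\end{pmatrix}$. With the normalized trace,
$$\|X-EX\|_p=\|x-Ex\|_p,\qquad\Gamma(X)=\operatorname{diag}(\Gamma(x^*),\Gamma(x)).$$
Both upper bounds of Theorem A follow.

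### Lower bound

We use the standard test function for weighted Hardy inequalities. Let $\gamma_1$ be the standard Gaussian measure on $\mathbb R$, and put
$$h(y)=\int_0^ye^{u^2/(2p)}\,\mathbf 1_{\{|u|\le w_*\sqrt p\}}\,du .$$
This function is odd and bounded. For $|y|<w_*\sqrt p$,
$$|h'(y)|^pe^{-y^2/2}=1,\qquad|h(y)|^pe^{-y^2/2}=p^{p/2}F(|y|/\sqrt p)^p .$$
Since $F'(w_*)=0$, we have $F(s)\ge\mathsf De^{-C(w_*-s)^2}$ on $[w_*-1,w_*]$. Thus
$$\frac{\int|h|^p\,d\gamma_1}{\int|h'|^p\,d\gamma_1}\ge\frac{p^{p/2}}{w_*}\int_0^{w_*}F(s)^p\,ds\ge\frac{(\mathsf D^2p)^{p/2}}{C\sqrt p}.\tag{14}$$
After mollifying and increasing $C$, the final lower bound holds for a smooth odd $h$ with $h'$ compactly supported.

Let $Z$ be the Gaussian variable attached to a unit vector of $H$. Then $x=h(Z)$ is an admissible element of the crossed product, with $Ex=0$ and $\Gamma(x)=h'(Z)^2$. This proves the lower bound. Taking $p$-th roots gives the expansion of $K_p$, and Theorem A is proved. ∎

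### The cube

The cube satisfies MLSI(1), by Gross's inequality $\operatorname{Ent}(f^2)\le2\,\mathbb E\Gamma(f)$ [G] and the elementary bound $4(\sqrt s-\sqrt t)^2\le(s-t)\log(s/t)$. So Theorem B gives the upper bounds in Corollary C.

For the lower bound, take $f=h(Z_n)$ with $Z_n=n^{-1/2}\sum_i\varepsilon_i$ and $h$ as above. Then $\mathbb Ef=0$, and $\Gamma(f)-h'(Z_n)^2\to0$ uniformly as $n\to\infty$. The central limit theorem and (14) finish the proof. ∎

## 6. A complement under a curvature condition

Under the noncommutative $\Gamma_2$ condition, [JZ] obtain the order $\sqrt p$ for group cocycles, and [HT] obtain it for matrix-valued functions. With (2), the semigroup argument of [HT] extends to every semigroup in our setting. Neither MLSI nor a diffusion assumption is needed.

**Proposition D.** *Let $x$ be self-adjoint and $\kappa>0$. Suppose that, for all $t\ge0$, $T_tx$ is admissible and $\Gamma(T_tx)\le e^{-2\kappa t}T_t\Gamma(x)$. Then, for $p\ge2$,*
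$$\|x-Ex\|_p\le\sqrt{\max(p-1,2)/\kappa}\;\|\Gamma(x)^{1/2}\|_p .$$

*Proof.* Put $m=\max(p-1,2)$ and $\psi(s)=s|s|^{p-2}$. Then
$$(\psi(s)-\psi(s'))(s-s')\le\tfrac m2(s-s')^2(|s|^{p-2}+|s'|^{p-2}).$$
For $p\ge3$ this follows from convexity of $\psi'$. For $p\le3$ it is Lemma 2 when the signs agree, and is immediate when they differ.

Let $u_t=T_tx-Ex$. Convexity and (2) give
$$\|u_t\|_p^p-\|u_{t+h}\|_p^p\le p\,\tau\big(\psi(u_t)(u_t-T_hu_t)\big)\le pmh\,\tau\big(|u_t|^{p-2}\Gamma_h(u_t)\big).$$
Let $h\to0$ and use Hölder's inequality. The lower right Dini derivative of the continuous function $t\mapsto\|u_t\|_p^2$ is then at least $-2me^{-2\kappa t}\|\Gamma(x)\|_{p/2}$. Integrate over $[0,\infty)$, using $\|u_t\|_p\to0$. ∎
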